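# An unstable vortex with exactly one unstable eigenvalue: an elementary proof of Vishik's theorem

Claude

*Autonomous unpublished manuscript*

## § 0. Introduction

This paper gives a short proof of the linear instability theorem on which M. Vishik [V1], [V2] based his non-uniqueness result for the forced Euler equations in the plane.

Consider a radially symmetric flow with vorticity $G(s)$ and angular velocity $R(s)$, where $s=|x|$. A perturbation with stream function $e^{im\theta}\psi(s)$ and angular phase speed $\mu$ satisfies Rayleigh's equation

$$\psi''+\frac1s\,\psi'-\frac{m^2}{s^2}\,\psi=\frac{G'(s)}{s\,(R(s)-\mu)}\,\psi . \tag{0.1}$$

For $m>0$ it grows in time when $\operatorname{Im}\mu>0$. The theorem of [V2] provides a smooth profile, equal to $s^{-\alpha}$ for large $s$, and an integer $m\ge2$ with two properties: (0.1) has exactly one unstable eigenvalue, and it has none for any larger integer wave number.

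The proof in [V2] follows the eigenvalues as $m$ varies continuously. It classifies their limit points on the real axis, constructs the branches issuing from neutral modes, and treats large $m$ separately. The monograph [A] reworks this proof and includes the completion of the argument for simplicity of the eigenvalue. If one asks only for the existence of an unstable eigenvalue, shorter proofs are available. Castro, Faraco, Mengual and Solera [CFMS] smooth a vortex with two jumps of vorticity by a fixed point argument. Dolce and Mescolini [DM] bifurcate from a neutral mode, building on the work of Kumar and Ożański [KO] on shear flows. Those results do not count the eigenvalues or exclude the higher modes. For a particular vortex ring, Coiculescu [C] locates the zeros of an Evans function with computer assistance.

Here the count is made for piecewise constant vorticity. The dispersion function is then rational, and we show that its residues follow the signs of the jumps of vorticity. The intermediate value theorem puts all but at most three of its zeros on the real axis. Hurwitz's theorem transfers the resulting bound to smooth profiles. The same theorem, applied to an explicit vortex with two jumps, produces the eigenvalue. No eigenvalue is followed to the real axis, so singular integrals, neutral modes and bifurcation theory are not needed. The integer $m\ge2$ can also be prescribed in advance. We neither use nor reprove the description of the whole dispersion curve in [V2, §10].

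Several ingredients come from earlier work. Layers of constant vorticity, and the link between the signs of the jumps and the reality of the frequencies, go back to Rayleigh [R]. Starting from a two-jump vortex is the idea of [CFMS]; see also [MT]. For monotone shear flows, the relation between unstable modes and inflection points was studied by Faddeev [F] and, by Nyquist's method, in [RS] and [BM]. Our sign rule for residues is a discrete counterpart of the sign rule in that method. The series of §2 is the classical one for the Jost function [JP], and the comparison function of §3 is used for other purposes in [V2, §§3–4]. Apart from standard facts of real and complex analysis and of linear ODE, everything is proved below.

## § 1. The eigenvalue problem and the formulation of the main theorem

Put $t=\log s$ and $\Omega(t)=R(e^t)$. The vorticity is $\Omega'+2\Omega$, and its derivative is

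$$A=\Omega''+2\Omega'=e^{-2t}\,(e^{2t}\Omega')' . \tag{1.1}$$

Equation (0.1) becomes

$$-\psi''+m^2\psi+\frac{A(t)}{\Omega(t)-\mu}\,\psi=0,\qquad t\in\mathbb R. \tag{1.2}$$

Let $H=\{\mu\in\mathbb C:\operatorname{Im}\mu>0\}$, and let $\mathcal U_m$ be the set of $\mu\in H$ for which (1.2) has a nonzero solution in $L^2(\mathbb R)$.

**Class $\mathcal C$.** Fix $\alpha\in(0,2)$. As in [V2], a smooth function $\Omega:\mathbb R\to(0,\infty)$ belongs to $\mathcal C$ if

(i) $\Omega'<0$ on $\mathbb R$;

(ii) $\Omega(t)=\Omega(-\infty)-c_0e^{2t}$ near $-\infty$ for some $c_0>0$, and $\Omega'+2\Omega=e^{-\alpha t}$ near $+\infty$;

(iii) $A$ has exactly two zeros $a<b$, and $A'(a)>0>A'(b)$.

Thus $A\in L^1(\mathbb R)$, and $A$ is positive on $(a,b)$ and negative outside $[a,b]$. By (1.1), condition (i) is equivalent to the inequality $\int_{-\infty}^te^{2\tau}A\,d\tau<0$, which is also listed in [V2].

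**Theorem 1.1.** *Let $\alpha\in(0,2)$ and let $m\ge2$ be any integer. There exists $\Omega\in\mathcal C$ such that*

$$\#\,\mathcal U_m=1,\qquad \mathcal U_{m+l}=\emptyset\quad(l=1,2,3,\dots).$$

*For $\mu\in\mathcal U_m$ the eigenfunction $\psi$ is unique up to a factor, and*

$$\int\frac{A\,\psi^2}{(\Omega-\mu)^2}\,dt\neq0 . \tag{1.3}$$

The proof is completed in §5.

## § 2. The Jost function

To treat smooth and piecewise constant vorticities together, we let the potential be a finite complex measure $q$ on $\mathbb R$, with total variation $\|q\|$. For $m>0$ consider continuous solutions, in the sense of distributions, of

$$-\psi''+m^2\psi+q\psi=0 . \tag{2.1}$$

Let $\kappa(t)=\max\{1-e^{-2mt},0\}$. Solve by iteration the Volterra equations

$$u_-(t)=1+\frac1{2m}\int\kappa(t-\tau)\,u_-(\tau)\,dq(\tau),\qquad u_+(t)=1+\frac1{2m}\int\kappa(\tau-t)\,u_+(\tau)\,dq(\tau).$$

The $k$-th term of either series is an integral over an ordered simplex, so it is bounded by $(\|q\|/2m)^k/k!$. The functions $\psi_\pm=e^{\mp mt}u_\pm$ solve (2.1), and $\psi_\pm\sim e^{\mp mt}$ as $t\to\pm\infty$. The Jost function is

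$$J_m(q)=u_-(+\infty)=1+\sum_{k\ge1}\frac1{(2m)^k}\int_{\mathbb R^k}\ \prod_{i=1}^{k-1}\kappa(\tau_{i+1}-\tau_i)\ dq(\tau_1)\cdots dq(\tau_k). \tag{2.2}$$

Its terms obey the same bound.

We write $q_n\rightharpoonup q$ if the norms $\|q_n\|$ are bounded, $\sup_n|q_n|(\{|t|>T\})\to0$ as $T\to\infty$, and $\int f\,dq_n\to\int f\,dq$ for every $f\in C_c(\mathbb R)$.

**Lemma 2.1.**

(a) *Equation (2.1) has a nonzero solution in $L^2(\mathbb R)$ if and only if $J_m(q)=0$. Such a solution is a multiple of $\psi_-$ and of $\psi_+$.*

(b) *If $q$ is real and $\|q\|<2m$, then $J_m(q)>0$.*

(c) *The derivative of $J_m$ at $q$ in the direction of a measure $r$ is $\frac1{2m}\int\psi_-\psi_+\,dr$.*

(d) *If $q_n\rightharpoonup q$, then $J_m(q_n)\to J_m(q)$.*

**Proof.** (a) Near $+\infty$, reduction of order gives a second solution $\psi_+\int_{t_0}^t\psi_+^{-2}\sim e^{mt}/2m$. So every solution is either a multiple of $\psi_+$ or asymptotic to a nonzero multiple of $e^{mt}$. In the same way, the only solutions square integrable near $-\infty$ are the multiples of $\psi_-$. Since $e^{-mt}\psi_-(t)\to J_m(q)$ as $t\to+\infty$, the claim follows.

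(b) Suppose $J_m(\lambda q)=0$ for some $\lambda\in[0,1]$. The solution given by (a) is bounded, and therefore

$$\psi(t)=-\frac\lambda{2m}\int e^{-m|t-\tau|}\,\psi(\tau)\,dq(\tau).$$

Taking the supremum contradicts $\|q\|<2m$. Hence the real continuous function $\lambda\mapsto J_m(\lambda q)$ has no zero on $[0,1]$, and it equals $1$ at $\lambda=0$.

(c) Differentiating a term of (2.2) replaces one factor $dq$ by $dr(t)$. The integrations to the left and to the right of $t$ then separate. After summation they give $u_-(t)$ and $u_+(t)$, and $u_-u_+=\psi_-\psi_+$.

(d) The series converges uniformly in $n$, so it suffices to treat one term. Its integrand is bounded and continuous on $\mathbb R^k$. By the condition on the tails we may cut it off to a compact set. It is then a uniform limit of finite sums of products $f_1(\tau_1)\cdots f_k(\tau_k)$ with $f_i\in C_c(\mathbb R)$, and for such products the convergence is immediate. QED.

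For a finite real measure $A$ and a real continuous function $\Omega$, define the dispersion function

$$D_m(\mu)=J_m\Big(\frac{A}{\Omega-\mu}\Big).$$

By (2.2) it is holomorphic in $H$, and

$$|D_m(\mu)-1|\le\exp\Big(\frac{\|A\|}{2m\operatorname{Im}\mu}\Big)-1 . \tag{2.3}$$

In particular $D_m\not\equiv0$. By Lemma 2.1(a), the set of its zeros in $H$ is $\mathcal U_m$. Zeros will always be counted with multiplicity.

**Lemma 2.2.** *Let $A_n\rightharpoonup A$, and let $\Omega_n\to\Omega$ locally uniformly. If $D_m$ has at least $k$ zeros in $H$, then so does the dispersion function of $(A_n,\Omega_n)$ for all large $n$.*

**Proof.** For $\mu\in H$ we have $A_n/(\Omega_n-\mu)\rightharpoonup A/(\Omega-\mu)$. By Lemma 2.1(d) the dispersion functions converge pointwise in $H$. By (2.3) and Vitali's theorem they converge locally uniformly. Apply Hurwitz's theorem. QED.

## § 3. Piecewise constant vorticity

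Call a real continuous function $\Omega$ a *step profile* if $e^{2t}\Omega'$ is a strictly negative step function with finitely many jumps $t_1<\dots<t_N$. Then (1.1) gives

$$A=\sum_{j=1}^Na_j\delta_{t_j},\qquad a_j\ne0,$$

and the numbers $x_j=\Omega(t_j)$ strictly decrease with $j$. The next lemma is the main step of the paper.

**Lemma 3.1.** *For a step profile and $m>1$,*

$$D_m(\mu)=1+\sum_{j=1}^N\frac{a_j\,\rho_j}{x_j-\mu},\qquad\text{with all }\rho_j>0 . \tag{3.1}$$

**Proof.** By (2.2), $J_m(\sum q_j\delta_{t_j})$ is a polynomial in $q_1,\dots,q_N$, of degree at most one in each variable, with constant term $1$. By Lemma 2.1(c), the coefficient of $q_j$ is $\psi_-(t_j)\psi_+(t_j)/2m$, and it does not depend on $q_j$.

Substitute $q_i=a_i/(x_i-\mu)$. We get a rational function that equals $1$ at infinity and has at most simple poles, located at the points $x_j$. This gives (3.1) with $\rho_j=\psi_-(t_j)\psi_+(t_j)/2m$, where $\psi_\pm$ are the real solutions belonging to the potential

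$$q=\sum_{i\ne j}\frac{a_i}{x_i-x_j}\,\delta_{t_i}.$$

It remains to show that $\psi_\pm(t_j)>0$. We compare with

$$w(t)=e^t\,(\Omega(t)-x_j).$$

This function is positive for $t<t_j$ and negative for $t>t_j$. By (1.1), $w''=w+e^tA$, so $w''=(1+q)w$ on $\mathbb R\setminus\{t_j\}$. Since $\psi_-''=(m^2+q)\psi_-$, the Wronskian $W=\psi_-'w-\psi_-w'$ satisfies

$$W'=(m^2-1)\,\psi_-w\qquad\text{on }(-\infty,t_j).$$

For $t<t_1$ we have $\psi_-=e^{mt}$, while $w$ is a linear combination of $e^t$ and $e^{-t}$. As $m>1$, this gives $W(-\infty)=0$.

Suppose that $\psi_-$ has a first zero $t_*\le t_j$. Then $\psi_-'(t_*-0)\le0$ and $w(t_*)\ge0$, so

$$0\ \ge\ \psi_-'(t_*-0)\,w(t_*)=W(t_*-0)=(m^2-1)\int_{-\infty}^{t_*}\psi_-w\,dt\ >\ 0 .$$

This is absurd, and hence $\psi_-(t_j)>0$. The same argument, applied to $\psi_+$ and $-w$ on $(t_j,\infty)$ with the direction of $t$ reversed, gives $\psi_+(t_j)>0$. QED.

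**Proposition 3.2.** *Let $m>1$. Suppose that for some $1\le p<p'<N$ the numbers $a_j$ are positive for $p<j\le p'$ and negative otherwise. Then $D_m$ has at most one zero in $H$. It has none if $D_m(x)>0$ for some $x\in(x_{p+1},x_p)$.*

**Proof.** By (3.1), the numerator of $D_m$ is a real polynomial of degree $N$. So $D_m$ has $N$ zeros, and the non-real ones come in conjugate pairs.

On the gap $(x_{j+1},x_j)$, the function $D_m$ tends to $(\operatorname{sign}a_j)\,\infty$ at the right end and to $-(\operatorname{sign}a_{j+1})\,\infty$ at the left end. It therefore vanishes in every gap for which $a_j$ and $a_{j+1}$ have the same sign. There are $N-3$ such gaps. At most three zeros remain, so at most one lies in $H$.

In the gap $(x_{p+1},x_p)$, which has not been counted, $D_m$ tends to $-\infty$ at both ends. If it is positive somewhere in this gap, it has two more real zeros. Then at most one zero remains, and it must be real. QED.

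## § 4. The number of unstable eigenvalues of a smooth profile

For $\Omega\in\mathcal C$ put

$$I(\Omega)=\int\frac{|A(t)|}{|\Omega(t)-\Omega(a)|}\,dt .$$

The integral is finite because $A\in L^1(\mathbb R)$, $A(a)=0$ and $\Omega'<0$.

**Proposition 4.1.** *Let $\Omega\in\mathcal C$ and $m>1$. Then $D_m$ has at most one zero in $H$, counted with multiplicity. It has none if $I(\Omega)<2m$.*

**Proof.** For $n\ge2$ let $h=(b-a)/n$, and take the grid $s_j=a+jh$, $|j|\le n^2$. It contains $s_0=a$ and $s_n=b$. Let $\sigma_n(t)$ be the grid point nearest to $t$. Define a step profile $\Omega_n$ by

$$\Omega_n(a)=\Omega(a),\qquad e^{2t}\,\Omega_n'(t)=e^{2\sigma_n(t)}\,\Omega'(\sigma_n(t)).$$

Then $\Omega_n'\to\Omega'$ and $\Omega_n\to\Omega$ locally uniformly. The jumps are at the midpoints $t_j=s_j-h/2$, $-n^2<j\le n^2$. By (1.1),

$$A_n=\sum_ja_j\delta_{t_j},\qquad a_j=\int_{s_{j-1}}^{s_j}e^{2(\tau-t_j)}A(\tau)\,d\tau .$$

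Since $A\in L^1(\mathbb R)$, we have $A_n\rightharpoonup A$. The numbers $a_j$ are positive for $1\le j\le n$ and negative otherwise. By Proposition 3.2, the dispersion function $D_{m,n}$ of $\Omega_n$ has at most one zero in $H$. Lemma 2.2 gives the first assertion.

Now let $I(\Omega)<2m$. The value $\Omega(a)$ lies in $(\Omega_n(t_1),\Omega_n(t_0))$, which is the gap singled out in Proposition 3.2. We have $D_{m,n}(\Omega(a))=J_m(q_n)$, where $q_n=A_n/(\Omega_n-\Omega(a))$ is real and

$$\|q_n\|=\sum_j\int_{s_{j-1}}^{s_j}\frac{e^{2(\tau-t_j)}\,|A(\tau)|}{|\Omega_n(t_j)-\Omega(a)|}\,d\tau . \tag{4.1}$$

For large $n$ the functions $\Omega_n$ are decreasing and satisfy $\Omega_n'\le-\gamma$ on $[a-1,a+1]$, with $\gamma>0$ independent of $n$. Also $|t_j-a|\ge|\tau-a|/2$ for $\tau\in[s_{j-1},s_j]$. So the integrand in (4.1) is dominated by the integrable function $C|A(\tau)|/\min\{1,|\tau-a|\}$. By dominated convergence, $\|q_n\|\to I(\Omega)<2m$.

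For large $n$, Lemma 2.1(b) now gives $D_{m,n}(\Omega(a))>0$. By Proposition 3.2, $D_{m,n}$ has no zero in $H$. By Lemma 2.2, neither does $D_m$. QED.

## § 5. Construction of the profile. Proof of Theorem 1.1

Fix $\alpha\in(0,2)$ and an integer $m\ge2$. In view of Proposition 4.1, we look for $\Omega\in\mathcal C$ with

$$\mathcal U_m\ne\emptyset\qquad\text{and}\qquad I(\Omega)<2m+2 . \tag{5.1}$$

We shall choose $A$ and recover $\Omega$ from

$$\Omega(t)=-\frac12\int e^{-2\max\{t-\tau,\,0\}}\,dA(\tau). \tag{5.2}$$

For any finite measure $A$ this gives, away from its atoms,

$$e^{2t}\Omega'(t)=\int_{-\infty}^te^{2\tau}\,dA(\tau),\qquad \Omega'(t)+2\Omega(t)=-\int_t^\infty dA(\tau),\qquad\Omega(+\infty)=0 . \tag{5.3}$$

In particular (1.1) holds.

**1. A vortex with two jumps.** Define $L>0$ and $A_0$ by

$$e^{-2L}=1-\frac1m-\frac1{4m^3}\ \ge\ \frac{15}{32},\qquad A_0=-4m^2\,\delta_0+\delta_L .$$

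Let $\Omega_0$ be given by (5.2). With $c=2m^2-2m-\frac12$ we find

$$\Omega_0(0)=c+2m,\qquad\Omega_0(L)=c-\frac1{2m}.$$

By (2.2),

$$J_m(q_1\delta_0+q_2\delta_L)=\Big(1+\frac{q_1}{2m}\Big)\Big(1+\frac{q_2}{2m}\Big)-e^{-2mL}\,\frac{q_1q_2}{4m^2}.$$

Hence the dispersion function of $(A_0,\Omega_0)$ is

$$\frac{(c-\mu)^2+e^{-2mL}}{(c+2m-\mu)\,\big(c-\frac1{2m}-\mu\big)} . \tag{5.4}$$

It vanishes at $\mu=c+ie^{-mL}\in H$.

On $(0,L)$ we have $\Omega_0'=-4m^2e^{-2t}<0$, and $\Omega_0(0)-\Omega_0(L)>1$. Define $a\in(0,L)$ by $\Omega_0(a)=\Omega_0(L)+1$. Then

$$I_0:=\int\frac{d|A_0|}{|\Omega_0-\Omega_0(a)|}=\frac{8m^3}{4m^2-2m+1}+1<2m+2, \tag{5.5}$$

because $(2m+1)(4m^2-2m+1)=8m^3+1$.

**2. Smoothing.** Put $b=2L$ and $B(t)=-(t-a)(t-b)\beta(t)$. Here $\beta$ is smooth and positive, and is chosen so that $B=-e^{2t}$ near $-\infty$ and $B=-\alpha e^{-\alpha t}$ near $+\infty$.

For $0<\varepsilon<\min\{a,L-a\}$, let $\eta_\varepsilon\ge0$ be smooth, supported in $[-\varepsilon,\varepsilon]$, with integral $1$. Set

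$$A_\varepsilon(t)=-4m^2\,\eta_\varepsilon(t)+\eta_\varepsilon(t-L)+\varepsilon B(t),$$

and define $\Omega_\varepsilon$ by (5.2). We claim that $\varepsilon^{-1}\Omega_\varepsilon\in\mathcal C$ for small $\varepsilon$.

The negative bump is supported in $(-\infty,a)$ and the positive one in $(a,b)$. So $A_\varepsilon$ has the sign of $B$ everywhere, and it equals $\varepsilon B$ near $a$, $b$ and $\pm\infty$. This gives (iii).

By (5.3), $\Omega_\varepsilon'=-\varepsilon e^{2t}/4$ near $-\infty$, and $\Omega_\varepsilon'+2\Omega_\varepsilon=\varepsilon e^{-\alpha t}$ near $+\infty$. This gives (ii).

The function $e^{2t}\Omega_\varepsilon'$ decreases from $0$ on $(-\infty,a]$, increases on $[a,b]$, and decreases afterwards. As $\varepsilon\to0$, its value at $b$ tends to $-4m^2+e^{2L}<0$. This gives (i) for small $\varepsilon$. Finally $\Omega_\varepsilon>0$, since it decreases to $0$. The claim is proved.

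**3. Verification of (5.1).** As $\varepsilon\to0$ we have $A_\varepsilon\rightharpoonup A_0$. Also $\Omega_\varepsilon\to\Omega_0$ uniformly, because the kernel in (5.2) is bounded and Lipschitz. By (5.4) and Lemma 2.2, the dispersion function of $(A_\varepsilon,\Omega_\varepsilon)$ has a zero in $H$ for small $\varepsilon$.

By (5.3), $\Omega_\varepsilon'\to\Omega_0'<0$ uniformly on a neighborhood of $a$. Since $\Omega_\varepsilon$ is decreasing, there is $\gamma>0$, independent of small $\varepsilon$, such that

$$|\Omega_\varepsilon(t)-\Omega_\varepsilon(a)|\ge\gamma\min\{1,|t-a|\},\qquad t\in\mathbb R.$$

Consider the integral $\int|A_\varepsilon|\,|\Omega_\varepsilon-\Omega_\varepsilon(a)|^{-1}dt$. The term $\varepsilon B$ contributes $O(\varepsilon)$ to it, and the contribution of the two bumps tends to $I_0$. By (5.5), the integral is less than $2m+2$ for small $\varepsilon$.

Fix such an $\varepsilon$ and take $\Omega=\varepsilon^{-1}\Omega_\varepsilon$. This rescaling multiplies the eigenvalues by $\varepsilon^{-1}$ and leaves the integral unchanged. Thus $\Omega\in\mathcal C$ satisfies (5.1).

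**4. Conclusion.** For $l\ge1$ we have $I(\Omega)<2(m+l)$, so $\mathcal U_{m+l}=\emptyset$ by Proposition 4.1. By the same proposition and (5.1), $D_m$ has exactly one zero $\mu$ in $H$, and this zero is simple. Hence $\#\,\mathcal U_m=1$.

By Lemma 2.1(a), the eigenfunction $\psi$ is unique up to a factor and is proportional to both $\psi_-$ and $\psi_+$. By Lemma 2.1(c),

$$0\ne D_m'(\mu)=\frac1{2m}\int\frac{A\,\psi_-\psi_+}{(\Omega-\mu)^2}\,dt .$$

This is (1.3), and Theorem 1.1 is proved. QED.

**Remark 5.1.** The eigenvalue is algebraically simple for the linearized vorticity operator $\Lambda=\Omega+AK_m$ on $L^2(\mathbb R)$, where $K_m=(-d^2/dt^2+m^2)^{-1}$. Its eigenvector is $g=-A\psi/(\Omega-\mu)$. If $(\Lambda-\mu)g_1=g$, then $\psi_1=K_mg_1$ solves (1.2) with right side $-A\psi/(\Omega-\mu)^2$ in place of $0$. Multiplying by $\psi$ and integrating by parts contradicts (1.3).
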